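\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{Twin Lagrangian fibrations and Koszul complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung and Li constructed twin Lagrangian fibrations on open toric Calabi-Yau manifolds and on affine conic bundles, and showed that family Floer theory takes the fibers of the second fibration to the fibers of an analytic map on the mirror. We give one elementary proof of both results. In suitable action-angle coordinates the Lagrangians involved are products of curves on cylinders, and the only holomorphic curves to be counted are the two lobes of a sine wave. The family Floer module turns out to be a Koszul complex, which determines its cohomology sheaf as well as its support.
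\end{abstract}

\section{Introduction}

\subsection{Background}
In the picture of Strominger, Yau and Zaslow \cite{syz}, the mirror $Y^\vee$ of a Calabi-Yau manifold $Y$ parametrizes the fibers of a Lagrangian torus fibration $\pi:Y\to B$, each carrying a unitary local system of rank one. Leung and Yau \cite{ly} proposed that a fibration of $Y^\vee$ by subvarieties should be visible on $Y$ as a second Lagrangian fibration $\pi_\star:Y\to B_\star$, whose fibers meet those of $\pi$ cleanly.

The family Floer theory of Fukaya and Abouzaid \cite{fu,ab} makes this proposal testable. It attaches to a Lagrangian $L$ with a local system $\xi$ a complex $\F(L,\xi)$ of sheaves on the charts of $Y^\vee$, and one can ask whether its cohomology is supported on a fiber. Leung and Li \cite{ll} showed that this happens for the mirror pairs of \cite{cll,aak}, in both directions. For each direction they exclude discs by computing a relative homotopy group. They then identify the Floer cohomology of a pair of fibers with the twisted cohomology of their clean intersection, and read off the support from these groups point by point.

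The purpose of this paper is to replace that argument by a direct calculation of the complex $\F(L,\xi)$.

\subsection{Statement of the results}
Let $\K$ be the Novikov field, with parameter $T$, valuation $\val$ and group of unitary elements $U_\K$. When the mirror is defined over $\C$ one may instead give $T$ a value in $(0,1)$, since all our sums are finite.

\begin{definition}[\cite{ly,ll}]
Two Lagrangian fibrations $B\xleftarrow{\pi}Y\xrightarrow{\pi_\star}B_\star$ form a twin Lagrangian fibration if a fiber of $\pi$ and a fiber of $\pi_\star$ intersect cleanly whenever one of them is regular. The index is the codimension of a non-empty intersection inside either fiber. The twin fibration is induced by $\rho:Y^\vee\to S$ if $\supp H^\ast\F(L,\xi)$ is a fiber of $\rho$ for all regular fibers $L$ of $\pi_\star$ and all $\xi\in H^1(L,U_\K)$.
\end{definition}

Let $\overline X$ be a toric Calabi-Yau manifold, let $w$ be the character vanishing to first order on every toric divisor, and put $X=\overline X\setminus\{w=-1\}$. The mirror of $X$ is a conic bundle $X^\vee=\{yy'=g(\mathbf x)\}$, with projection $p_0$ to the torus with coordinates $\mathbf x=(x_1,\dots,x_{n-1})$. Conversely, take a hypersurface $H=\{g=0\}$ in a toric variety $V$. The complex conic bundle $X^\vee$ is then an open part of the blowup of $V\times\C$ along $H\times0$. Its mirror $X$ is open in a toric Calabi-Yau variety, and carries a function $w_0$ which is affine in $w$. The four Lagrangian fibrations named below are recalled in Section~\ref{sec:fib}. The following are the main results of \cite{ll}, where they have the same numbers.

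\begin{theorem}\label{thm:A}
For a toric Calabi-Yau manifold $\overline X$ of dimension $n$, the maps $\pi_G$ and $\pi_H$ form a twin Lagrangian fibration of index $1$ on $X$, induced by $p_0:X^\vee\to(\K^\ast)^{n-1}$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $V$ be a toric variety of dimension $n-1$, and let $H\subset V$ be nearly tropical in the sense of \cite{aak}. Suppose that $c_1(V)\cdot C>\max(0,H\cdot C)$ for all rational curves $C\subset V$. Then $\pi_A$ and $\pi_L$ form a twin Lagrangian fibration of index $n-1$ on $X^\vee$, induced by $w_0:X\to\K^\ast$.
\end{theorem}

In each case a torus of dimension $k$ acts on the symplectic side, with $k=n-1$ and $k=1$ respectively. A fiber $L$ of $\pi_\star$ lies in a level $c\in\R^k$ of the moment map. If $\theta_1,\dots,\theta_k$ are the orbits of the circle factors, we set
\begin{equation}\label{eq:s}
s_j=T^{c_j}\,\xi(\theta_j),\qquad 1\le j\le k.
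\end{equation}
On every chart of the mirror, $\rho$ is given by the first $k$ coordinates $z_1,\dots,z_k$. Both theorems will follow from the next statement.

\begin{theorem}\label{thm:K}
In either case, let $L$ be a regular fiber of $\pi_\star$ and let $\xi\in H^1(L,U_\K)$. The part of $L$ over any chamber of $B$ is tautologically unobstructed, and there $H^\ast\F(L,\xi)$ is locally isomorphic, up to a shift in degree, to $\OO/(z_1-s_1,\dots,z_k-s_k)$.
\end{theorem}

The proof has two steps. We choose action-angle coordinates in which $L$ is linear, and we bend a torus fiber into a product of sine waves and circles. The Riemann mapping theorem then lists all holomorphic strips. We need no Morse-Bott Floer theory, no convergence argument for the differential, and no passage from fiberwise Floer groups to stalks. What we import is the construction of the SYZ fibrations and their mirrors \cite{gr,cll,aak}, the definition of $\F$, and standard facts on action-angle coordinates and on Floer theory in surfaces. No result of \cite{ll} is used. We do not revisit the applications in real dimension four given there.

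\paragraph{Remark} The fibrations $\pi_H$ and $\pi_L$, and the observation that wall-crossing leaves $z_1,\dots,z_k$ alone and so permits gluing, are taken from \cite{ll}. The local model is also familiar. Linear, or conormal, Lagrangians correspond to subtori under the Fourier transforms of \cite{ap,lyz}, and they are the model in Po\'zniak's treatment of clean intersections \cite{po}. The count of two lobes is the classical computation of the Floer cohomology of a circle. Related strip counts give the localized mirror functors of Cho, Hong and Lau \cite{chl}, and Hicks \cite{hi} uses them to find the supports of conormal and other tropical Lagrangians. The link between torus actions and maps on the mirror is Teleman's \cite{te}; see also \cite{lll}. The point of this paper is that over an entire chamber a twin fiber \emph{is} the linear model, so that the classical count suffices.

\subsection{Arrangement of this paper}
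Section~\ref{sec:fib} writes the two pairs of fibrations in a common form and proves that they are twins. Section~\ref{sec:floer} recalls the mirror transformation. The three theorems are proved in Section~\ref{sec:twin}. Appendix~\ref{sec:syz} records the description of the mirrors.

\section{Construction of Lagrangian fibrations}\label{sec:fib}
Write $\TT^k=\R^k/\Z^k$ and $m=n-k$. In both cases we have a symplectic manifold $Y^{2n}$, a Hamiltonian action of $G=\TT^k$ with moment map $\mu:Y\to M\subset\R^k$, and a continuous invariant map $f:Y\to(\C^\ast)^m$ with the following property.
\begin{itemize}
\item[(R)] For every $c\in M$, the map $f$ induces a homeomorphism $\mu^{-1}(c)/G\to(\C^\ast)^m$. On the set of free orbits this is a diffeomorphism onto its image, and the fibers of $\Log$ and $\Arg$ are Lagrangian for the reduced form.
\end{itemize}
Here $\Log$ and $\Arg$ take $\log|\cdot|$ and $\arg$ of each coordinate. The two fibrations are
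\begin{equation}
\pi=(\mu,\Log f),\qquad \pi_\star=(\mu,\Arg f).
\end{equation}
Up to a reparametrization of the bases, these are the maps of \cite{ll}. In both cases a non-trivial stabilizer has positive dimension, so the non-free points are the critical points of $\mu$. The \emph{regular} fibers are those on which $G$ acts freely.

\subsection{Lagrangian fibrations on toric Calabi-Yau manifolds}
This is case (A). We give $\overline X$ its toric K\"ahler form, whose moment map is proper, as in the construction of Goldstein and Gross \cite{go,gr}. Let $G$ be the subtorus fixing $w$, and put
\[
Y=X,\qquad k=n-1,\qquad M=\R^{n-1},\qquad f=w+1,\qquad (\pi,\pi_\star)=(\pi_G,\pi_H).
\]
The map $(\mu,w)$ induces a homeomorphism $\overline X/G\to\R^{n-1}\times\C$ \cite[proof of Theorem 2.2]{gr}. In a toric chart $w$ is the product of the coordinates, so $G$ acts freely exactly where $dw\neq0$. At such a point $T\overline X=T\mu^{-1}(c)\oplus J\mathfrak g$, and $dw$ vanishes on $J\mathfrak g$. Hence $w$ is a submersion on $\mu^{-1}(c)$. Since curves in a surface are Lagrangian, (R) follows.

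\subsection{Lagrangian fibrations on affine conic bundles}
This is case (B). Let $V_0=(\C^\ast)^{n-1}$ be the open orbit of $V$. We give $X^\vee\subset V_0\times\C^2$ the blowup K\"ahler form $\omega_\varepsilon$ of \cite{aak}. The circle $G$ rotates $y$ and $y'$ in opposite directions. It acts freely away from $\{y=y'=0\}$, a copy of $H\cap V_0$ lying in the level $\mu=\varepsilon$.

By \cite[Section 4]{aak}, the map $\mathbf x$ identifies $\mu^{-1}(c)/G$ with $V_0$ for every $c>0$. Lemma 4.1 of that paper provides homeomorphisms $\phi_c$ of $V_0$, continuous in $c$, which carry the reduced forms to toric K\"ahler forms. They are diffeomorphisms, except along $H$ when $c=\varepsilon$. Put
\[
Y=X^\vee,\qquad k=1,\qquad M=\R_{>0},\qquad f=\phi_\mu(\mathbf x),\qquad(\pi,\pi_\star)=(\pi_A,\pi_L).
\]
For a toric K\"ahler form the fibers of $\Log$ are Lagrangian orbits, and multiplication by $i$ takes their tangent spaces to those of the fibers of $\Arg$. So (R) holds.

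\begin{proposition}\label{prop:twin}
In both cases $\pi$ and $\pi_\star$ form a twin Lagrangian fibration of index $m$.
\end{proposition}
\begin{proof}
On the free locus, each fiber is the preimage of a Lagrangian in a reduced space, hence Lagrangian. Fibers in different levels of $\mu$ are disjoint. In the level $c$, the fibers $\{\Log f=\beta\}$ and $\{\Arg f=\vartheta\}$ meet in the single orbit $\{f=e^{\beta+i\vartheta}\}$. If one of them is regular, this orbit is free and has dimension $k=n-m$. Near it the two fibers are preimages of transverse submanifolds under the submersion $f|_{\mu^{-1}(c)}$, so they meet cleanly.
\end{proof}

Only smoothness within one level was used, so the level $c=\varepsilon$ of case (B) is included. Note also that a regular fiber of $\pi_\star$ is a principal $G$-bundle over $\R^m$.

\section{Family Floer theory and mirror transformation}\label{sec:floer}
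We recall the definitions, following \cite{ab} and \cite[Section 3]{ll}. Floer theory is carried out in the preimage $U\subset Y$ of a chamber of $B$. In action-angle coordinates,
\[
U=P\times\TT^n,\qquad\omega=\sum_j db_j\wedge dq_j,\qquad F_a=\{b=a\},
\]
with $P\subset\R^n$ open. Let $\theta_j$ be the loop in the direction $q_j$. A fiber $F_a$ with a unitary local system $\nabla$ is the point $z_j=T^{a_j}\nabla(\theta_j)$ of $\val^{-1}(P)\subset(\K^\ast)^n$.

A Lagrangian $L\subset U$ is \emph{tautologically unobstructed} if it bounds no non-constant holomorphic disc for some tame almost complex structure. Given $a\in P$, choose a small compactly supported Hamiltonian diffeomorphism $\psi$ making $\psi(F_a)$ transverse to $L$. Choose also a tame $J$ for which there are no discs and all strips are regular. (The references move $L$ by $\psi^{-1}$, which amounts to the same thing.) Over a small polytope around $a$, the module $\F(L,\xi)$ is the free $\OO$-module on $\psi(F_a)\cap L$. Its differential counts rigid strips $u$ with weights
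\begin{equation}\label{eq:weight}
\pm\,T^{\omega(u)}\,(T^{-a}z)^{[\partial_0u]}\,\xi(\partial_1u).
\end{equation}
Here $T^{-a}z=(T^{-a_j}z_j)_j$, and $\partial_0u\subset\psi(F_a)$ and $\partial_1u\subset L$ are the two sides of $u$ with the boundary orientation. They are closed into loops by fixed paths from the generators to base points, and other paths only rescale the generators by units. The cohomology sheaf does not depend on $\psi$ and $J$ \cite{ab}; the openness of $U$ is discussed in the remark after the proof of Theorem~\ref{thm:K}.

For the signs we use the Spin structures of invariant framings, on $F_a$ and on $L\cong G\times\R^m$. Any other Spin structure on $L$ amounts to twisting $\xi$ by a sign character.

The chamber contributes the whole torus $(\K^\ast)^n$ as a chart of $Y^\vee$. One continues the support of $H^\ast\F(L\cap U,\xi)$ analytically, that is, one takes the smallest closed analytic subvariety of this chart containing it. If the subvarieties coming from the various chambers agree on the overlaps of the charts, then $\supp H^\ast\F(L,\xi)$ is the closure of their union in $Y^\vee$.

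\section{Twin Lagrangian fibrations}\label{sec:twin}

\subsection{Geometric setup}
Fix a regular fiber $L\subset\mu^{-1}(c)$ of $\pi_\star$ and the preimage $U$ of a chamber. For a vector $b$ with $n$ entries, write $b=(b',b'')$, where $b'$ consists of the first $k$.

\begin{lemma}\label{lem:straight}
There are action-angle coordinates on $U$ in which $b'=\mu$ and
\[
L\cap U=\{b'=c,\ q''=0\}.
\]
\end{lemma}
\begin{proof}
In case (B), $U$ is a union of torus orbits in $V_0\times\C^\ast$ with its toric K\"ahler form, and $f=\mathbf x$ on $U$ (Appendix~\ref{sec:syz}). Take the toric moment map and the angles $(\arg y,\Arg\mathbf x)/2\pi$. Then $q''$ is constant on $L\cap U$, and we subtract this constant.

In case (A) the chamber is $\R^{n-1}$ times a half-line. A Lagrangian torus bundle over a contractible base has global action-angle coordinates, the action map being a local diffeomorphism \cite{du}. Since $G$ acts freely on the fibers we may take $b'=\mu$, so that $G$ translates $q'$. The last action $b_n$ is then strictly monotone on each half-line. Thus $b$ embeds the chamber as an open set $P$, and $P_c=P\cap\{b'=c\}$ is an interval.

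By (R), $\log|f|$ is a global coordinate on the curve $(L\cap U)/G$, and therefore so is $b_n$. Hence
\[
L\cap U=\{b'=c,\ q_n=\sigma(b_n)\bmod\Z\}
\]
for a smooth function $\sigma:P_c\to\R$. Extend a primitive of $\sigma$ from the closed submanifold $P_c$ to a smooth function $h$ on $P$. Replacing $q$ by $q-\partial h/\partial b$ preserves $\omega$ and gives the required form.
\end{proof}

\subsection{Curves on a cylinder}
Give the cylinder $Z=\R\times\TT^1$ the complex coordinate $b+iq$. For $a\in\R$ and $r>0$, consider the following two pairs of curves:
\begin{align*}
\text{(i)}\quad&\gamma=\{b=a+r\sin2\pi q\},&&\ell=\{b=a\};\\
\text{(ii)}\quad&\gamma=\{b=a\},&&\ell=\{q=0\}.
\end{align*}
In (i) the curves enclose two lobes, $D_+$ over $0<q<\frac12$ and $D_-$ over $\frac12<q<1$. We regard $\gamma$ as the perturbed fiber over $a$ and put a local system $\xi$ on $\ell$.

\begin{lemma}\label{lem:cyl}
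In (i) the non-constant holomorphic strips are, up to translation, the Riemann maps onto $D_+$ and $D_-$. The Floer complex with weights \eqref{eq:weight} is isomorphic to
\[
\OO\xrightarrow{\ z-s\ }\OO,\qquad s=T^a\xi(\theta).
\]
In (ii) every strip is constant, and the complex is $\OO$. In both cases all strips are regular, and the non-constant ones have index one.
\end{lemma}
\begin{proof}
Lift a strip $u$ to the universal cover $\C$. Its boundary runs from a point $x$ to a point $x'$ along a lift of $\gamma$, and returns along a lift of $\ell$. Both lifts are embedded lines, so the winding number of this loop around a point off the curves depends only on $x$ and $x'$. It is zero except on the lobes between $x$ and $x'$, where it is alternately $+1$ and $-1$.

The winding number counts preimages under $u$, so it is never negative. Hence there is at most one such lobe. If there is none, as always in (ii), then $u$ is constant by the open mapping theorem. Otherwise $u$ covers that lobe once and omits the other regions, so it is a biholomorphism onto the lobe. By the Riemann mapping theorem each lobe gives exactly one strip up to translation. On a surface holomorphic strips are automatically regular, and an embedded bigon with convex corners has index one; see \cite[Section 13]{se} or \cite[Section 12]{dsrs}.

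It remains to compare the two weights in (i). The boundary of $D_+$ follows $\gamma$ from $q=0$ to $q=\frac12$, and that of $D_-$ follows $\gamma$ from $q=1$ to $q=\frac12$. So the two strips $u_\pm$ have the same input and the same output. They have the same area, and
\[
[\partial_0u_+]-[\partial_0u_-]=\theta,\qquad[\partial_1u_+]-[\partial_1u_-]=-\theta.
\]
Their signs are opposite, because for trivial local systems the complex computes the Floer cohomology $H^\ast(S^1)$ of a circle with itself. The ratio of the weights is therefore $-T^{-a}z\,\xi(\theta)^{-1}=-z/s$. Each weight is a unit, so their sum is a unit times $z-s$.
\end{proof}

\subsection{Twin Lagrangian fibrations on toric Calabi-Yau manifolds and on blowups}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Use the coordinates of Lemma~\ref{lem:straight} to regard $U$ as an open subset of $Z^n$, and write $L$ for $L\cap U$. For any $a$ with $a'=c$, the form
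\begin{equation}\label{eq:lambda}
\lambda=\sum_j(b_j-a_j)\,dq_j
\end{equation}
is a primitive of $\omega$ which vanishes on $L$. By Stokes' theorem, $L$ bounds no non-constant holomorphic disc for any tame $J$.

We compute $\F(L,\xi)$ near each $a\in P$. If $a'\ne c$, then $F_a$ misses $L$ and the module is zero. The sheaf $\OO/(z_1-s_1,\dots,z_k-s_k)$ also vanishes over a neighborhood of $a$, since $\val(s)=c$.

Suppose that $a'=c$. Choose $\chi\in C_c^\infty(P)$ equal to $1$ near $a$. Take $r>0$ so small that $\chi=1$ near the cube $Q=\{\max_j|b_j-a_j|\le r\}$. Let $\psi$ be the time-one flow of
\[
\frac r{2\pi}\,\chi(b)\sum_{j\le k}\cos2\pi q_j.
\]
Over $Q$ this flow fixes $q$ and $b''$, and satisfies $\dot b_j=r\sin2\pi q_j$ for $j\le k$. Therefore
\[
\psi(F_a)=\gamma_1\times\dots\times\gamma_n,\qquad L=U\cap(\ell_1\times\dots\times\ell_n),
\]
where $(\gamma_j,\ell_j)$ is a pair of type (i) for $j\le k$ and of type (ii) for $j>k$.

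Take $J$ to be the product complex structure. A strip in $Z^n$ is an $n$-tuple of strips in $Z$. By Lemma~\ref{lem:cyl} all of them lie over $Q$, so they are exactly the strips in $U$. The linearized operator is the direct sum of those of the components. Hence every strip is regular, and it is rigid precisely when exactly one component is non-constant.

Over $Q$ the local system and the Spin structures are products. So the weights multiply, and the orientation lines of the direct sum multiply with the usual Koszul signs. We conclude that
\[
\F(L,\xi)\cong\bigotimes_{j=1}^k\Big(\OO\xrightarrow{\ z_j-s_j\ }\OO\Big)
\]
up to a shift. This is the Koszul complex of the regular sequence $z_1-s_1,\dots,z_k-s_k$. Its only cohomology is $\OO/(z_1-s_1,\dots,z_k-s_k)$.
\end{proof}

\paragraph{Remark} The form \eqref{eq:lambda} also shows that the openness of $U$ is harmless. It vanishes on $F_a$ as well as on $L$. So for any tame $J$, the area of a strip between $\psi(F_a)$ and $L$ tends to zero with the Hamiltonian generating $\psi$. By monotonicity such strips stay in a compact neighborhood of $F_a$, and the usual continuation argument for independence of choices applies. For the same reason nothing changes if a chamber is replaced by a smaller chart.

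\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Proposition~\ref{prop:twin} gives the twin fibrations, of index $m=1$ and $m=n-1$ respectively. Let $L$ be a regular fiber of $\pi_\star$ with a local system $\xi$, and define $s$ by \eqref{eq:s}. This does not involve a choice of chamber. We use properties (M1)--(M3) of Appendix~\ref{sec:syz}.

By Theorem~\ref{thm:K}, the support over a chamber is $\{z'=s\}\cap\val^{-1}(P)$. By (M1) it is a non-empty open subset of the irreducible variety $\{z'=s\}\cong(\K^\ast)^m$, so its analytic continuation is that whole variety. By (M2), this is the intersection of the chart with $\rho^{-1}(s)$. The subvarieties therefore agree on overlaps, and by (M3) the closure of their union is
\[
\supp H^\ast\F(L,\xi)=\rho^{-1}(s).\qedhere
\]
\end{proof}

\appendix
\section{SYZ mirror constructions}\label{sec:syz}
We record the description of the two mirrors and of the maps $\rho$ appearing in the theorems. Three features are used.
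\begin{itemize}
\item[(M1)] Every chamber has the form $M\times R$, with $R\subset\R^m$ open and non-empty.
\item[(M2)] Every chamber contributes an open chart $(\K^\ast)^n\subset Y^\vee$, on which $\rho=(z_1,\dots,z_k)$. These are the coordinates $z_j=T^{\mu_j}\nabla(\theta_j)$ belonging to the circle factors of $G$.
\item[(M3)] The union of the charts is dense in every fiber of $\rho$.
\end{itemize}
We normalize the additive constant in $\mu$ and the orientations of the circle factors so that (M2) holds as written. Other choices rescale or invert the components of $\rho$.

\subsection{SYZ mirror of toric Calabi-Yau manifolds}
The references are \cite{cll} and \cite[Section 8]{aak}. There are two chambers, given by $|w+1|>1$ and $|w+1|<1$. The mirror is
\[
X^\vee=\{(\mathbf x,y,y')\in(\K^\ast)^{n-1}\times\K^2\mid yy'=g(\mathbf x)\},
\]
for a Laurent polynomial $g$ whose coefficients we do not need. The two charts are $\{y\ne0\}$ and $\{y'\neq0\}$. In both of them $x_j=z_j$ for $j\le n-1$, and $\rho=p_0=\mathbf x$. The charts omit only $\{y=y'=0\}$, which contains at most one point of each conic. This gives (M1)--(M3).

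\subsection{The converse mirror construction}
The reference is \cite[Sections 4 and 5]{aak}, and this is where the hypotheses on $V$ and $H$ belong. The chambers consist of the fibers of $\pi_A$ which avoid the preimage of a fixed neighborhood of $H$. They have the form $\R_{>0}\times R_\alpha$, with one $R_\alpha$ for each monomial $\alpha$ of $g$. Over a chamber $\phi_c$ is the identity, and $(\mathbf x,y)$ identifies $\omega_\varepsilon$ with the toric K\"ahler form of $V_0\times\C^\ast$ and the fibers with torus orbits.

The mirror is $X=\overline X\setminus\{w_0=0\}$, where $\overline X$ is a toric Calabi-Yau variety over $\K$ with one ray for each $\alpha$, and $\rho=w_0=T^\varepsilon(w-1)$. The chart of the chamber $\alpha$ is the complement of $\{w_0=0\}$ in the affine open set $(\K^\ast)^{n-1}\times\K$ of the corresponding ray, and on it $w_0=z_1$. The charts omit only toric strata of codimension at least two, while the fibers of $w_0$ have pure codimension one. This gives (M1)--(M3).

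\end{document}
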